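\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\title{A short proof of the alternating projections theorem\\
in Hilbert $C^{*}$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\End}{End}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ and $N$ be complemented submodules of a Hilbert $C^{*}$-module $X$.
Mesland and Rennie showed that $X=(M\cap N)\oplus\overline{M^{\perp}+N^{\perp}}$
exactly when the powers $(P_{N}P_{M})^{n}$ are $*$-strongly Cauchy, and that
these powers then converge to $P_{M\cap N}$. We prove this theorem from the
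Pythagorean identity and two telescoping sums. The argument takes place inside
$X$, and uses no representations, weak topology or spectral theory.
\end{abstract}

\parskip=6pt
\parindent=0pt

\section*{Introduction}

This note gives an elementary proof of the main theorem of Mesland and Rennie
\cite[Theorem 2.9]{MR}, which says when the method of alternating projections
converges in a Hilbert $C^{*}$-module. The whole proof consists of
Lemma \ref{decay} and Theorem \ref{main} below.

For closed subspaces $M,N$ of a Hilbert space, von Neumann \cite[Lemma 22]{vN}
proved that
\[
\lim_{n\to\infty}(P_{N}P_{M})^{n}x=P_{M\cap N}x
\]
for every vector $x$. For complemented submodules of a Hilbert $C^{*}$-module $X$
this can fail. The intersection $M\cap N$ may have no complement \cite{DMR}, and
when it has one, the complement may be larger than
$\overline{M^{\perp}+N^{\perp}}$, see \cite[Section 3]{LMX}. The theorem of
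\cite{MR} is that nothing else can go wrong: $*$-strong convergence is equivalent
to the decomposition
\begin{equation}
\label{decomp}
X=(M\cap N)\oplus\overline{M^{\perp}+N^{\perp}}.
\end{equation}

The only earlier proof that we know is the one in \cite{MR}. Both of its
directions apply von Neumann's theorem in Hilbert space localisations of $X$. To
return to $X$, one direction uses Pierrot's local-global principle. The other
uses Schweizer's description of the dual Banach space of $X$ to obtain weak
convergence, and then Mazur's theorem and a monotonicity argument to obtain norm
convergence. The later study of \eqref{decomp} in \cite[Section 3]{ELMXZ} also
works with localisations.

Our proof needs none of these results, and von Neumann's theorem comes out as a
special case. It rests on one observation. Take $v\in N^{\perp}$ and project it
alternately onto $M$ and $N$. Up to sign, the vectors obtained are the
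\emph{increments} of the sequence obtained by projecting $v$ alternately onto
$M^{\perp}$ and $N^{\perp}$. By Pythagoras their squares have sum at most
$\langle v,v\rangle$. These squares also decrease, so the $n$-th vector has norm
at most $\|v\|/\sqrt{n}$.

Several ingredients have Hilbert space precedents. Treating the fixed vectors and
a dense subspace of their complement separately is the scheme of F.~Riesz's proof
of the mean ergodic theorem, and of Kakutani's approach to products of
projections as presented by Netyanun and Solmon \cite{NS}. Kakutani's argument
also telescopes the Pythagorean identity. It then uses the convergence of
decreasing sequences of positive numbers, which has no norm analogue in a general
$C^{*}$-algebra (Remark \ref{example}). Bounding a term of a decreasing sequence
by the mean of its predecessors is a standard device, and in Hilbert space the
rate $O(n^{-1/2})$ on $M^{\perp}+N^{\perp}$ is known: see Reich and Zalas
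\cite{RZ} and the earlier work of Borodin and Kopeck\'a \cite{BK}. Finally, the
observation above reflects the classical fact that $P_{M}-P_{N}$ intertwines the
pairs $(P_{M},P_{N})$ and $(P_{N^{\perp}},P_{M^{\perp}})$; for the theory of two
projections see \cite{BS}.

We prove the estimate in Section \ref{sec:products} and the theorem in
Section \ref{sec:main}. Section \ref{sec:angle} is an application, which recovers
the criteria of \cite{MR} for convergence in operator norm.

{\bf Notation.} Throughout, $X$ is a Hilbert $C^{*}$-module over an arbitrary
$C^{*}$-algebra $B$, and $\End^{*}_{B}(X)$ is its algebra of adjointable
operators, see \cite{Lance}. The \emph{$*$-strong module topology} on
$\End^{*}_{B}(X)$ is given by the seminorms
$T\mapsto\max\{\|Tx\|,\|T^{*}x\|\}$ with $x\in X$. We abbreviate
$|x|^{2}:=\langle x,x\rangle$, a positive element of $B$ of norm $\|x\|^{2}$.
Results of \cite{MR} are numbered as in the arXiv version.

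\section{Concordance and alternating products}
\label{sec:products}

Fix complemented submodules $M,N\subset X$ with projections $P:=P_{M}$ and
$Q:=P_{N}$, and put
\[
\Omega:=M\cap N,\qquad W:=\overline{M^{\perp}+N^{\perp}}.
\]
Every vector in $\Omega$ is orthogonal to $M^{\perp}$ and to $N^{\perp}$, and
hence to $W$.

\begin{defn}[{\cite[Definition 1.1]{MR}}]
We call $(M,N)$ \emph{concordant} when \eqref{decomp} holds, that is, when
$X=\Omega+W$.
\end{defn}

For $k\geq0$ let $P_{k}:=P$ if $k$ is odd and $P_{k}:=Q$ if $k$ is even. The
alternating products are
\[
T_{0}:=1,\qquad T_{n}:=P_{n}\cdots P_{2}P_{1},
\]
and $T_{n}'$ denotes the same product with $P$ and $Q$ interchanged. Thus
$T_{2n}=(QP)^{n}$ and $T_{2n+1}=(PQP)^{n}$ for $n\geq1$.

For a projection $E\in\End^{*}_{B}(X)$ and $x\in X$, the vectors $Ex$ and
$(1-E)x$ are orthogonal. This gives the Pythagorean identity
\begin{equation}
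\label{pyth}
|x|^{2}=|Ex|^{2}+|(1-E)x|^{2}.
\end{equation}
In particular $|T_{n}x|^{2}$ decreases with $n$. Since $0\leq a\leq b$ in $B$
implies $\|a\|\leq\|b\|$, each $T_{n}$ is a contraction.

\begin{lemma}
\label{decay}
If $v\in N^{\perp}$ and $n\geq1$, then $\|T_{n}v\|\leq\|v\|/\sqrt{n}$.
\end{lemma}

\begin{proof}
Put $v_{0}:=v$ and $v_{k}:=(1-P_{k})v_{k-1}$ for $k\geq 1$. The projection
$P_{k+1}=P_{k-1}$ annihilates $v_{k-1}$; for $k=1$ this is the hypothesis $Qv=0$.
Hence $P_{k+1}v_{k}=-P_{k+1}(P_{k}v_{k-1})$, and by induction
\begin{equation}
\label{increments}
v_{k-1}-v_{k}=P_{k}v_{k-1}=(-1)^{k-1}T_{k}v,\qquad k\geq1.
\end{equation}
So \eqref{pyth} gives $|T_{k}v|^{2}=|v_{k-1}|^{2}-|v_{k}|^{2}$. As $|T_{k}v|^{2}$
decreases with $k$,
\[
n\,|T_{n}v|^{2}\leq\sum_{k=1}^{n}|T_{k}v|^{2}=|v|^{2}-|v_{n}|^{2}\leq|v|^{2}.
\]
Now take norms.
\end{proof}

\begin{rmk}
\label{example}
As in \cite[Remark 1.10]{MR}, let $B=C([0,\frac{\pi}{2}])$ and
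$X=C([0,\frac{\pi}{2}],\mathbb{C}^{2})$, and let $P$ and $Q$ project, at the
point $t$, onto the lines through $(1,0)$ and $(\cos t,\sin t)$. For $x=(1,0)$,
$v=(-\sin t,\cos t)\in N^{\perp}$ and $n\geq2$ we have
\[
|T_{n}x|^{2}=\cos^{2n-2}t,\qquad |T_{n}v|^{2}=\sin^{2}t\,\cos^{2n-2}t.
\]
The first sequence decreases but has no limit in $B$, so monotonicity alone does
not give convergence. Evaluating the second where $\sin^{2}t=1/n$ gives
$\|T_{n}v\|^{2}\geq1/(en)$, so the rate in Lemma \ref{decay} is optimal up to a
constant.
\end{rmk}

\section{The alternating projections theorem}
\label{sec:main}

The following statement contains \cite[Theorem 2.9]{MR}, together with the
identification of the limits in \cite[Proposition 2.4]{MR}.

\begin{thm}
\label{main}
For complemented submodules $M,N$ of a Hilbert $C^{*}$-module $X$, the following
are equivalent:
\begin{enumerate}
\item $(M,N)$ is concordant;
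\item $(P_{N}P_{M})^{n}$ is Cauchy in the $*$-strong module topology;
\item $(P_{N}P_{M})^{n}x$ converges in $X$ for every $x\in X$.
\end{enumerate}
When they hold, $T_{n}$ and $T_{n}'$ converge $*$-strongly to $P_{M\cap N}$, and
hence so do their subsequences $(QP)^{n}$, $(PQP)^{n}$, $(PQ)^{n}$ and
$(QPQ)^{n}$.
\end{thm}

\begin{proof}
$1.\Rightarrow 2.$ Write $x\in X$ as $P_{\Omega}x+w$ with $w\in W$. For $n\geq1$
the contraction $T_{n}$ is the identity on $\Omega$ and zero on $M^{\perp}$. So
for all $u\in M^{\perp}$ and $v\in N^{\perp}$, Lemma \ref{decay} gives
\[
\|T_{n}x-P_{\Omega}x\|=\|T_{n}w\|\leq\|w-u-v\|+\frac{\|v\|}{\sqrt{n}}.
\]
Since $\|w-u-v\|$ can be made arbitrarily small, $T_{n}x\to P_{\Omega}x$.
Concordance is symmetric in $M$ and $N$, so $T_{n}'x\to P_{\Omega}x$ too. The set
$\{T_{n},T_{n}'\}$ is closed under adjoints, so both sequences converge
$*$-strongly. This proves 2 and the last assertion.

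$2.\Rightarrow 3.$ The module $X$ is complete.

$3.\Rightarrow 1.$ Let $x\in X$ and $y:=\lim_{n}(QP)^{n}x$. Then $QPy=y$, so
$Qy=y$ and
\[
|y-Py|^{2}=\langle y,y-Py\rangle=\langle Qy,y-Py\rangle
=\langle y,Qy-QPy\rangle=0.
\]
Thus $y\in\Omega$. Moreover
\begin{equation}
\label{telescope}
x-(QP)^{n}x=\sum_{k=1}^{2n}(1-P_{k})T_{k-1}x\in M^{\perp}+N^{\perp},
\end{equation}
and letting $n\to\infty$ gives $x-y\in W$. Hence $X=\Omega+W$.
\end{proof}

\begin{rmk}
The proof treats one vector at a time, so it also applies to pairs that are not
concordant. For any pair, $(QP)^{n}x$ converges if and only if
$x\in\Omega\oplus W$, and the limit is then the component of $x$ in $\Omega$.
\end{rmk}

\section{Angle and closed sums}
\label{sec:angle}

When $\Omega$ is complemented, $\|QP-P_{\Omega}\|$ is the cosine of the
Friedrichs angle as defined in \cite{LMX}. The equivalences below are found in
\cite[Section 3.2]{MR}, where $1.\Leftrightarrow4.$ is quoted from
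\cite[Proposition 4.6]{LSX}. Our steps $2.\Rightarrow3.\Rightarrow1.$ follow
\cite{MR}, and the remaining steps come from Lemma \ref{decay} and its proof.

\begin{corl}
For complemented submodules $M,N\subset X$, the following are equivalent:
\begin{enumerate}
\item $M^{\perp}+N^{\perp}$ is closed;
\item $(QP)^{n}$ is Cauchy in operator norm;
\item $\Omega$ is complemented and $\|QP-P_{\Omega}\|<1$;
\item $M+N$ is closed.
\end{enumerate}
\end{corl}

\begin{proof}
$1.\Rightarrow2.$ By the open mapping theorem there is a constant $C$ such that
each $w\in W$ equals $u+v$ with $u\in M^{\perp}$, $v\in N^{\perp}$ and
$\|v\|\leq C\|w\|$. By \eqref{telescope} we may take $w=x-(QP)^{m}x$, and then
Lemma \ref{decay} gives
\[
\|(QP)^{n}x-(QP)^{n+m}x\|=\|T_{2n}v\|\leq\frac{2C\|x\|}{\sqrt{2n}}.
\]

$2.\Rightarrow3.$ By Theorem \ref{main}, $\Omega$ is complemented and the norm
limit of $(QP)^{n}$ is $P_{\Omega}$. Put $S:=QP-P_{\Omega}$. Multiplying
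$P_{\Omega}$ on either side by $P$ or $Q$ leaves it unchanged, so
$(S^{*}S)^{n}=P((QP)^{n}-P_{\Omega})$ for $n\geq1$. Hence
$\|S\|^{2n}=\|(S^{*}S)^{n}\|\to0$, and $\|S\|<1$.

$3.\Rightarrow1.$ With $S$ as above, $1-S=P_{\Omega}+(1-QP)$ is invertible. By
\eqref{telescope} its range lies in the orthogonal sum
$\Omega+(M^{\perp}+N^{\perp})$. This sum is therefore $X$, and
$M^{\perp}+N^{\perp}=\Omega^{\perp}$ is closed.

$1.\Leftrightarrow4.$ Assume 1, so that $\|S\|<1$. Given $x\in X$, put
$v:=(1-Q)x$ and define $v_{k}$ as in the proof of Lemma \ref{decay}. Since
$P_{\Omega}v=0$ we have $T_{2n}v=S^{n}v$, so \eqref{increments} gives
\[
\|v_{k-1}-v_{k}\|=\|T_{k}v\|\leq\|S\|^{\lfloor k/2\rfloor}\|x\|,\qquad k\geq2.
\]
These bounds are summable and $v_{2n-1}=((1-P)(1-Q))^{n}x$. So the pair
$(N^{\perp},M^{\perp})$ satisfies 2, and hence 1, which says that $M+N$ is
closed. For the converse, apply this implication to $(M^{\perp},N^{\perp})$.
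\end{proof}

\begin{thebibliography}{ELMXZ}

\bibitem[BK]{BK} P.~A. Borodin, E. Kopeck\'a, {\em Alternating projections,
remotest projections, and greedy approximation}, arXiv:1911.06176.

\bibitem[BS]{BS} A. B\"ottcher, I.~M. Spitkovsky, {\em A gentle guide to the
basics of two projections theory}, Linear Algebra Appl., {\bf 432} (2010),
1412--1459.

\bibitem[DMR]{DMR} K. van den Dungen, B. Mesland, A. Rennie, {\em The
intersection of complemented submodules is not complemented}, arXiv:2302.04631.

\bibitem[ELMXZ]{ELMXZ} R. Eskandari, W. Luo, M.~S. Moslehian, Q. Xu, H. Zhang,
{\em Separated pairs of submodules in Hilbert $C^{*}$-modules}, arXiv:2405.04852.

\bibitem[L]{Lance} E.~C. Lance, {\em Hilbert $C^{*}$-modules: a toolkit for
operator algebraists}, Cambridge University Press, 1995.

\bibitem[LMX]{LMX} W. Luo, M.~S. Moslehian, Q. Xu, {\em Halmos' two projections
theorem for Hilbert $C^{*}$-module operators and the Friedrichs angle of two
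closed submodules}, Linear Algebra Appl., {\bf 577} (2019), 134--158.

\bibitem[LSX]{LSX} W. Luo, C. Song, Q. Xu, {\em The parallel sum for adjointable
operators on Hilbert $C^{*}$-modules} (in Chinese), Acta Math. Sinica (Chin.
Ser.), {\bf 62} (2019), 541--552.

\bibitem[MR]{MR} B. Mesland, A. Rennie, {\em The Friedrichs angle and alternating
projections in Hilbert $C^{*}$-modules}, J. Math. Anal. Appl., {\bf 516} (2022),
126474; arXiv:2112.03822.

\bibitem[NS]{NS} A. Netyanun, D.~C. Solmon, {\em Iterated products of projections
in Hilbert space}, Amer. Math. Monthly, {\bf 113} (2006), 644--648.

\bibitem[vN]{vN} J. von Neumann, {\em On rings of operators. Reduction theory},
Ann. of Math., {\bf 50} (1949), 401--485.

\bibitem[RZ]{RZ} S. Reich, R. Zalas, {\em Polynomial estimates for the method of
cyclic projections in Hilbert spaces}, arXiv:2205.13843.

\end{thebibliography}
\end{document}
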